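\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\allowdisplaybreaks

\begin{flushleft}
\Large \bf Integrable Classes of Abel Equations:\\
Quadratures and Reductions to the Riccati Equation
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We classify the Abel equations with algebraic coefficients that are integrable by quadratures. We also consider substitutions, rational in the unknown, that reduce an Abel equation to a Riccati equation without algebraic integrating factor. A primitive substitution has degree 1, 2, 3, 4, 6, 10 or 12. Each degree greater than one gives infinitely many classes outside the Cheb-Terrab--Roche family AIA.
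\end{abstract}

\section{Introduction}

Exact solutions of Abel equations are usually taken from tables \cite{Kamke,PZ}. Cheb-Terrab and Roche sorted the tabulated equations with non-constant invariants into eleven classes \cite{CR00} and embedded these in a chain of families ${\rm AIL}\subset{\rm AIR}\subset{\rm AIA}$ \cite{CR03}. The families consist of the Abel equations that become linear, Riccati or again Abel equations when the two variables are interchanged. AIL is solved by quadratures and AIR by hypergeometric functions \cite{C04}. In \cite{CR03} AIR is described as apparently the most general class that can be mapped to Riccati equations.

Two symmetry constructions lead to the same families. Boyko \cite{Boyko} passed from an Abel equation to an autonomous second-order equation and listed the cases in which the latter has a two-dimensional symmetry algebra. Up to equivalence, this gives equations with constant coefficients and members of AIL (Remark~1). Opanasenko and Ferapontov \cite{OF} started from third-order equations and obtained a two-parameter family associated with AIR.

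Other results do not rely on symmetries. First integrals and integrating factors of a prescribed form were studied by Painlev\'e \cite{Painleve} and Korkin \cite{Korkin}. There are structure theorems for arbitrary integrable first-order equations \cite{Singer,CP,LPT}, and degree bounds and algorithms for testing a given equation \cite{CLP,CC,Poincare}. To our knowledge, no exhaustive list of integrable Abel equations has been derived from them.

We give such a list for equations with algebraic coefficients that are integrable by quadratures, with no assumption on symmetries. We then determine the possible degrees of reductions to Riccati equations and construct new classes in every degree greater than one. Both classifications use the same count: the derivative along an Abel equation has a single pole, so it can have only a few zeros.

\section{Main results}

We write the Abel equation as
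\begin{gather}\label{abel}
\dot p=R(y,p)=\frac{f_4(y)p^3+f_3(y)p^2+f_2(y)p+f_1(y)}{f_5(y)p+f_0(y)},\qquad \dot p=\frac{dp}{dy},
\end{gather}
and exclude Riccati equations. Equivalently, the vector field $D=\partial_y+R\partial_p$ has exactly one pole $p=q(y)$ on the Riemann sphere, and this pole is simple. Equivalence transformations are changes of $y$ combined with $y$-dependent M\"obius changes of $p$. Unless stated otherwise, the coefficients lie in the field $K$ of algebraic functions of $y$. \emph{Integrability by quadratures} means the existence of a first integral that is Liouvillian over $\C(y,p)$.

We use two classical consequences of the Liouville--Appell theory of invariants (see \cite{CR00}). An equation with constant invariants is made separable or Bernoulli by an algebraic transformation, and it is equivalent to an equation with constant coefficients. An equivalence between equations over $K$ with non-constant invariants is algebraic.

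Let $T$ be a finite set of points of the $p$-sphere, and let $G$ be a multivalued function that is locally meromorphic outside $T$. We call a form $\Omega\,dp$ \emph{simple} of type $(G,T)$ if $\Omega/G$ is rational in $p$ and the form has exactly one zero outside $T$, of order one. Thus
\begin{gather}\label{simple}
\Omega=\lambda\, G\prod_{t\in T}(p-t)^{k_t}\;\frac{p-q}{(p-r_1)^{m_1}\cdots(p-r_l)^{m_l}},\qquad k_t\in\Z,\quad m_j\in\Z_{>0},
\end{gather}
where a factor is omitted if its point is at infinity.

\begin{theorem}\label{T1}
Equation \eqref{abel} with algebraic coefficients is integrable by quadratures if and only if it is equivalent to an equation with constant coefficients or to an equation over $K$ with a first integral $H$ from the following list. In cases {\rm 2--4} the form $\Omega\,dp=H_p\,dp$ is simple, and $\lambda$, $q$, $r_j$, $t$ are algebraic functions of $y$.
\begin{enumerate}
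\item[\rm 1.] $H\in K(p)$, and the values of $H$ at its critical points are constant, except at one simple critical point.

\item[\rm 2.] The residues of $\Omega\,dp$ are constant. Either $G=1$, $T=\{\infty\}$, $H=\int_\infty^p\Omega\,dp$, or $G=p^\alpha$, $\alpha\in\Q\setminus\Z$, $T=\{0,\infty\}$.

\item[\rm 3.] $G=\prod_{i=1}^m(p-t_i)^{s_i}$ and $T=\{t_1,\dots,t_m\}$, where $m\ge3$, $s_i\in\Q\setminus\Z$, $\sum s_i\in\Z$. The periods of $\Omega\,dp$ on the compact Riemann surface $X$ of $G$, including its residues, are constant. Let $N$ be the least common denominator of the $s_i$, let $\zeta=e^{2\pi i/N}$, and let $\Sigma_k$ be the sum of the fractional parts of the numbers $ks_i$. Call $k\in(\Z/N)^*$ definite if $\Sigma_k=1$ or $\Sigma_{-k}=1$. One of the following holds:
\begin{enumerate}
\item[\rm (a)] every $k$ is definite, and the residues vanish;
\item[\rm (b)] every $k\ne\pm1$ is definite, the form is holomorphic on $X$, and its periods lie in $\Q(\zeta)$;
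\item[\rm (c)] $N\in\{3,4,6\}$, $\Sigma_{-1}=1$, the form has only simple poles on $X$, and its residues lie in $\Q(\zeta)$.
\end{enumerate}

\item[\rm 4.] $G=E(\phi)$ and $H=E(\phi)U+\int^\phi E\vartheta$ with $U\in K(p)$. Here $E(z)$ is transcendental, $\vartheta$ is a rational form in $z$ with poles only in a set $P$, $E\vartheta\notin d(E\,\C(z))$, and the data are in the table
\[
\begin{array}{llll}
E & P & \phi & T\\ \hline
z^\alpha(z-1)^\beta & 0,1,\infty & p & 0,1,\infty\\
z^\alpha e^z & 0,\infty & p & 0,\infty\\
e^{z^2} & \infty & p & \infty\\
z^\alpha(z-1)^{1/2-\alpha}\quad & 0,1,\infty\quad & (p^2-1)/(y^2-1)\quad & \pm1,\pm y\\
z^{1/2}e^{1/z} & 0,\infty & (p^2-1)/y & \pm1
\end{array}
\]
\end{enumerate}
Every family of forms $H_p\,dp$ in this list arises from an Abel equation over $K$, unless a M\"obius change of $p$ makes it independent of $y$. Every individual simple form satisfying {\rm (a)}, {\rm (b)} or {\rm (c)} belongs to such a non-trivial family.
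\end{theorem}

The conditions in cases 2 and 4 are finite systems of algebraic equations for the parameters in \eqref{simple}. In case 4 they are found by Hermite reduction. Case~1 goes back to Painlev\'e \cite{Painleve}. For $G=1$ the parameter curves in case~2 are isoresidual curves \cite{CGPT}. The condition on the exponents in 3(a) is the classical criterion for finite monodromy of Lauricella functions \cite{CW}.

\begin{remark}
Consider the six canonical algebras of \cite{Boyko}. For the first five the reduced first-order equation is separable or of Riccati type. For the sixth, $\langle\partial_x,e^x(\partial_x+\partial_y)\rangle$, the reduced equation is $p\dot p=1-p+e^{-2y}\Phi(z)$ with $z=e^y(p-1)$. With $u=e^{-y}$ it becomes $(z^2+\Phi(z))\,du/dz=-1-zu$. If it is an Abel equation, then $\Phi$ is a polynomial of degree at most three, and we obtain AIL. In case~4 the class AIL already appears for $\phi=p$ and $l=0$.
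\end{remark}

In the next theorem the coefficients of \eqref{abel} are arbitrary analytic functions, and $K$ is the algebraic closure of a field of meromorphic functions of $y$. A \emph{reduction} is a substitution $z=\phi(y,p)$, $u=U(y,p)$ with $\phi,U\in K(p)$, $\phi_p\ne0$ and non-zero Jacobian that takes \eqref{abel} to a Riccati equation with rational coefficients. After a M\"obius change of $u$ this equation is
\begin{gather}\label{ric}
u'+u^2=Q(z),\qquad Q\in\C(z),
\end{gather}
and $u=w'/w$ turns it into $w''=Qw$. The \emph{degree} of the reduction is $d=\deg_p\phi$. The reduction is \emph{primitive} if $\phi$ is not of the form $\chi(\psi)$ with $\chi\in\C(z)$, $\deg\chi\ge2$, $\psi\in K(p)$. Any reduction can be made primitive by pulling \eqref{ric} back by a suitable~$\chi$.

For a point $c$ of the $z$-sphere let $n(c)$ be the least $n$ such that all solutions of \eqref{ric} are meromorphic in the $n$th root of a local coordinate, and put $n(c)=\infty$ if there is no such $n$. If $Q\,dz^2$ has a pole of order $2\kappa+2>2$ at $c$, put $\kappa(c)=\kappa$; otherwise put $\kappa(c)=0$. The \emph{signature} $n_1\le n_2\le\cdots$ of \eqref{ric} is formed as follows. A point with $\kappa=0$ and $n\ge2$ contributes the entry $n$. A point with $\kappa>0$ contributes $\lfloor\kappa\rfloor+1$ entries $\infty$, and also an entry $2$ if $\kappa\notin\Z$. This is the scattering of poles of Diarra and Loray \cite{DL}. Signatures with three entries are those of the Gauss, Kummer, Weber, Bessel and Airy equations.

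\begin{theorem}\label{T2}
Suppose that an Abel equation has a primitive reduction of degree $d$ to an equation \eqref{ric} without algebraic integrating factor. Then the signature has three entries, and either $d=1$ or the pair is in the table
\[
\begin{array}{l|cccc}
\mbox{\rm signature} & (2,n_2,n_3) & (2,3,n_3) & (2,3,7) & (2,3,8)\\ \hline
d & 2 & 3,\ 4,\ 6 & 10,\ 12 & 12
\end{array}
\]
\end{theorem}

The equations of AIR have reductions of degree one. The other degrees are realized by equations of the form
\begin{gather}\label{four}
\dot p=\frac{p(p-1)(y-q)}{y(y-1)(p-q)},\qquad q=q(y).
\end{gather}

\begin{theorem}\label{T3}
{\rm (i)} Let $w''=Qw$ be a Gauss equation without Liouvillian solutions, and let its signature and $d$ be in the table of Theorem~{\rm\ref{T2}}. There are infinitely many inequivalent equations \eqref{four} with algebraic $q$ that have a primitive reduction of degree $d$ to \eqref{ric} and are not equivalent to any member of {\rm AIA}.

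{\rm (ii)} Let $E=z^\alpha(z-1)^\beta$, where $1,\alpha,\beta$ are linearly independent over $\Q$. For every $n\ge1$ equation \eqref{four} with the rational function
\begin{gather}\label{jacobi}
q=y+n\,E^{(n-1)}(y)/E^{(n)}(y)
\end{gather}
is integrable by quadratures. For large $n$ these equations are pairwise inequivalent and not equivalent to any member of {\rm AIA}.
\end{theorem}

The coverings $\phi$ that occur here are known from the theory of algebraic isomonodromic deformations, due to Doran \cite{Doran}, Kitaev \cite{Kitaev} and Diarra \cite{Diarra}. The functions \eqref{jacobi} are among the rational solutions of the sixth Painlev\'e equation, classified by Mazzocco \cite{Mazzocco}.

We end this section with a local lemma. For $a\in K\cup\{\infty\}$ put $\tau=p-a$ or $\tau=1/p$. We call $a$ \emph{invariant} if $D\tau$ vanishes at $a$, that is, if $p=a(y)$ is a solution. The form $\Omega\,(dp-R\,dy)$ is closed if and only if
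\begin{gather}\label{closed}
\Omega_y+(R\Omega)_p=0.
\end{gather}

\begin{lemma}\label{L1}
Let \eqref{closed} hold with an arbitrary $R\in K(p)$. Suppose that $\Omega\,dp=\tau^{s-1}e^gh\,d\tau$ near $a$, where $s\in\C$, $g\in\tau^{-1}K[\tau^{-1}]$, and $h$ is holomorphic and non-zero. If $D$ has a pole of order $k\ge1$ at $a$, then $g=0$ and $s=k+1$. If $D$ is regular at $a$ and $(g,s)\ne(0,1)$, then $a$ is invariant.
\end{lemma}

\begin{proof}
Put $\rho=D\tau$ and $\ell=\log(\tau^{s-1}e^gh)$. In the coordinates $(y,\tau)$ we have $\rho_\tau+\rho\ell_\tau+\ell_y=0$. If $g$ has a pole of order $j\ge0$, then the pole of $\ell_y$ has order at most $j$. The pole of $\ell_\tau$ has order $j+1$ unless $(g,s)=(0,1)$. Both claims follow by comparing the leading terms.
\end{proof}

\section{Case of an algebraic integrating factor}

Here we show that an equation with an algebraic integrating factor is equivalent to one with constant coefficients or falls under cases 1--3. Then we prove the last assertion of Theorem~\ref{T1}.

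If there is an algebraic first integral, then some coefficient $H$ of its minimal polynomial over $K(p)$ is a non-constant first integral. By Lemma~\ref{L1}, $q$ is a simple critical point of $H$ and the other critical points are invariant. This is case~1. From now on we assume that there is no algebraic first integral.

The geometric mean of the conjugates of an algebraic integrating factor is again an integrating factor. So there is a closed form $\omega=dH=\Omega\,(dp-R\,dy)$ with $\Omega^N\in K(p)$, and we take $N$ minimal. Write $\Omega\,dp\sim\tau^{s_a-1}d\tau$ at each point~$a$. By Lemma~\ref{L1}, $s_q=2$ and all other points with $s_a\ne1$ are invariant. Let $m$ be the number of points with $s_a\notin\Z$, and define $\Sigma_k$ from their exponents. Let $Z$ be the number of \emph{extra zeros}, that is, of points $a\ne q$ with integer $s_a\ge2$.

Choose a small enough affine curve $Y$ over which all data are defined. Let $S$ be the normalized cyclic covering of $Y\times\mathbb P^1$ defined by $\Omega$, with the poles of $\omega$ removed. It is a smooth irreducible surface with a deck transformation $\sigma$ such that $\sigma^*\omega=\zeta\omega$. By \cite{Hodge}, $H^1(S,\Q)$ has a functorial mixed Hodge structure with weights 1 and~2. Its subspace $F^1$ is identified with the space of logarithmic 1-forms, and these forms are closed. Classes of weight 1 have no residues.

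Let $M\subset H^1(S,\Q)$ be the smallest mixed Hodge substructure whose complexification contains the class of $\omega$. It is stable under $\sigma$ and is annihilated by the $N$th cyclotomic polynomial in $\sigma$. Hence $M\otimes\C$ is the sum of the eigenspaces $M_k$ with eigenvalues $\zeta^k$, $k\in(\Z/N)^*$, and they have equal dimensions.

As a space of forms, $F^1M$ is not contained in $\C\omega$. Otherwise $M$ would be zero, or of rank one and weight 2, or of rank two and weight 1. In these cases $H$, or $e^{cH}$ for some $c\ne0$, or an elliptic function of $H$ would be a rational function on $S$, which we have excluded.

\begin{lemma}\label{L2}
If $F^1M_k\not\subset\C\omega$, then $\Sigma_k+Z\le1$.
\end{lemma}

\begin{proof}
Take $\eta\in F^1M_k\setminus\C\omega$ and put $f=\eta(D)$. Then $f\ne0$, since otherwise $\eta/\omega$ would be an algebraic first integral. We have $f/\Omega^k\in K(p)$, so the order of $f$ at $a$, measured in $\tau$, is congruent to $ks_a$ modulo $\Z$. The orders at all points add up to zero.

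The order at $q$ is at least $-1$. At any other point it is non-negative, because $\eta$ is logarithmic and $D$ is tangent to the polar curves and the branch curves. So the branch points contribute at least $\Sigma_k$.

Let $\Gamma\subset S$ be a curve over an extra zero. The restriction of $\omega$ to $\Gamma$ is zero. By minimality, $M$ lies in the kernel of $H^1(S,\Q)\to H^1(\Gamma,\Q)$. Thus the logarithmic form $\eta|_\Gamma$ has zero class and therefore vanishes. Since $D$ is tangent to $\Gamma$, the order of $f$ at this point is at least 1. Summing the orders gives $0\ge-1+\Sigma_k+Z$.
\end{proof}

Let $N=1$. Then $Z\le1$, and the residues are constant because $\omega$ is closed. If $Z=1$, we move the extra zero to infinity. Then $H$ is constant on $p=\infty$, and we are in case~2. If $Z=0$, then $\Omega\,dp$ has three poles counted with multiplicity. Such a form is determined up to a M\"obius change by its pole orders and residues, so we may assume that $\Omega_y=0$. By \eqref{closed}, $R=c(y)/\Omega(p)$, and a change of $y$ makes the coefficients constant.

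Let $N\ge2$. Each $\Sigma_k$ is a positive integer, so $Z=0$ and the form is simple. Its periods are constant because $\omega$ is closed. If $m=2$, we are in case~2. Let $m\ge3$. Since $\Sigma_k+\Sigma_{-k}=m$, the numbers $\Sigma_k$ and $\Sigma_{-k}$ are not both equal to 1. In particular, $N\ne2$.

Suppose that $M$ is pure of weight 1. Then the residues vanish, and $M_k=F^1M_k\oplus\overline{F^1M_{-k}}$. By Lemma~\ref{L2}, every $k\ne\pm1$ is definite. If $k=1$ is definite too, we have~(a). Otherwise $F^1M_{-1}=0$ and $M_1=F^1M_1=\C\omega$. Then $\omega$ is holomorphic on $X$ and spans a line defined over $\Q(\zeta)$. After multiplying $\omega$ by a constant we have~(b).

Suppose that $M$ has a non-zero quotient $M'$ of weight 2, and take $M'=M/W_1M$. The space $F^1M$ maps onto $M'\otimes\C$, so $F^1M_k\ne0$ for all $k$. Hence $\Sigma_k=1$ for all $k\ne1$. This forces $N\in\{3,4,6\}$, $\Sigma_1>1$ and $F^1M_1=\C\omega$. Thus $\omega$ is logarithmic, and its image spans the line $M'_1$, which is defined over $\Q(\zeta)$. The residues depend only on this image. After multiplying $\omega$ by a constant we have~(c).

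\medskip

We turn to the last assertion of Theorem~\ref{T1}. Fix the exponents and three of the points $t_i$ in \eqref{simple}. There remain $m+l-1$ parameters. Let $X^0$ be $X$ with the poles of the form removed. The class of the form lies in the eigenspace $H^1(X^0)_1$ of dimension $m+l-2$, so the level sets of the period map have dimension at least one at every point.

Their dimension is exactly one. Indeed, for a vector $v$ tangent to a level set at a generic point, the form $\partial_v\Omega\,dp$ is exact, so $\partial_v\Omega=-(R_v\Omega)_p$ with $R_v$ rational in~$p$. By Lemma~\ref{L1}, $R_v\partial_p$ has at most a simple pole at $q$ and vanishes at the three fixed points. Such fields form a one-dimensional space, and $v\mapsto R_v$ is injective.

It remains to show that the level curve through the given form is algebraic. Recall that $\dim H^{1,0}(X)_k=\Sigma_{-k}-1$ and $\dim H^{0,1}(X)_k=\Sigma_k-1$ \cite{DM}. So $H^1(X)_k$ has a single Hodge type if $k$ is definite.

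In case (a) the monodromy on the sum of these eigenspaces preserves a lattice and a definite Hermitian form, and so it is finite. Periods have moderate growth \cite{Deligne}. Hence they are algebraic functions on the variety of forms without residues, and their level curves are algebraic.

In case (b) let $M\subset H^1(X,\Q)$ be the subspace whose complexification is spanned by the Galois conjugates of the class of the form. In case (c) let it be the subspace of $H^1(X^0,\Q)$ with $M_1=H^1(X)_1+\C[\Omega\,dp]$ and $M_{-1}=\overline{M_1}$. In both cases $M$ is a mixed Hodge substructure, and $F^1M$ is the sum of $\C[\Omega\,dp]$ and some entire eigenspaces $M_k$. Therefore this structure is constant along the level curve. By \cite[III, 10.1.3]{Hodge} there are a fixed semi-abelian variety $A$ and a fixed invariant form on it whose pull-backs under morphisms $X^0\to A$ are the forms of the level curve. The parameters of all such pull-backs form a countable union of irreducible locally closed algebraic sets. On each of them the periods take countably many values, hence are locally constant, and so the set has dimension at most one. One of these sets has uncountably many points in common with a given branch of the level curve, and this branch is therefore algebraic.

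\section{Case of reduction to the Riccati equation}

Put $w_c=1+\kappa(c)-1/n(c)$. If $n(c)$ is finite and $c=0$, the identity $(u_1-u_2)'=-(u_1+u_2)(u_1-u_2)$, applied to three solutions, shows that they are $O(1/z)$. Thus $\kappa(c)>0$ implies $n(c)=\infty$, and
\[
W:=\sum_cw_c=\sum_i(1-1/n_i).
\]

\begin{lemma}\label{L3}
{\rm (i)} A Riccati equation on an algebraic curve that has an integrating factor with rational logarithmic differential has an algebraic solution, possibly $u=\infty$. If it has two, then it has an algebraic integrating factor.

{\rm (ii)} Let $dE/E$ and $\vartheta$ be rational. The equation $d(Eu)+E\vartheta=0$ has no algebraic integrating factor if and only if $E$ is transcendental and $E\vartheta\notin d(E\,\C(z))$.

{\rm (iii)} If $W\le2$, then \eqref{ric} has an algebraic integrating factor.
\end{lemma}

\begin{proof}
(i) If $\mu$ is the factor, the form $\mu\,du$ has a singular point on the $u$-sphere, and this point is invariant by Lemma~\ref{L1}. Two solutions, which we may assume finite, give the factor $(u_1-u_2)/((u-u_1)(u-u_2))$.

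(ii) The conditions are necessary, because $E$ is an integrating factor and by~(i). If they hold, then $u=\infty$ is the only algebraic solution, since the mean of the conjugates of another one would be rational. An algebraic factor may be taken to be a root of a rational function. By Lemma~\ref{L1} it does not depend on $u$, so it is a multiple of $E$, a contradiction.

(iii) We use the density theorems of Schlesinger and Ramis \cite{PS}. If all $\kappa(c)$ vanish, the projective monodromy of $w''=Qw$ is a quotient of a non-hyperbolic orbifold group, and so it is virtually abelian. Otherwise there is either a single point with $w_c>0$ and it has $\kappa\le1$, or there are one point with $\kappa=1/2$ and one with $n=2$. After at most a quadratic change of $z$ only one point remains, with $\kappa=1$. The product of its formal monodromy and its two Stokes matrices is scalar, so the Stokes matrices are trivial.

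In all cases the identity component of the Galois group is abelian. It fixes a non-zero quadratic form $f$ in two independent solutions. Then $f$ is algebraic, and $1/(fu^2-f'u+f''/2-Qf)$ is an integrating factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We have $DU=(Q(\phi)-U^2)D\phi$, and $D\phi\ne0$ because the Jacobian is non-zero. At a point $a$ put $\delta=D$ if $a\ne q$, and $\delta=\tau D$ if $a=q$. Let $\nu(a)\ge0$ be the order of $\delta\phi$ at $a$, or of $\delta(1/\phi)$ if $\phi(a)=\infty$. Counting the zeros and poles of $D\phi$ gives
\begin{gather}\label{sum}
\sum_a\nu(a)=2d+1.
\end{gather}

Suppose that $\phi$ takes a constant value $c$ at $a$ with multiplicity $e_a$. We claim that $\nu(a)\ge e_aw_c$. We may assume that $c=0$.

If $a$ is not invariant, then $\nu(a)=e_a-1$. The integral curves that cross $p=a(y)$ give infinitely many solutions of \eqref{ric} meromorphic in $z^{1/e_a}$. Since the cross-ratio of four solutions is constant, all solutions have this property. So $n(c)$ divides $e_a$, $\kappa(c)=0$, and the claim follows.

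If $a$ is invariant, then $\delta$ does not decrease orders, and so $\nu(a)\ge e_a$. This suffices if $\kappa(c)=0$. Otherwise \eqref{ric} has formal solutions $u_\pm=\pm\sqrt Q+\cdots$ in $\C((z^{1/2}))$. The series $h_\pm=U-u_\pm(\phi)$ are non-zero, because the Jacobian is non-zero. Hence $-\delta h_\pm/h_\pm=(U+u_\pm(\phi))\,\delta\phi$ has non-negative order for both signs. Subtracting, we get $\nu(a)\ge e_a(1+\kappa(c))$. The claim is proved.

By \eqref{sum} and Lemma~\ref{L3}(iii),
\begin{gather}\label{chain}
2d+1\ge\sum_c\sum_{\phi(a)=c}\lceil e_aw_c\rceil\ge\sum_c\lceil dw_c\rceil=\sum_i\big(d-\lfloor d/n_i\rfloor\big)\ge dW>2d.
\end{gather}
So the first two inequalities are equalities. This has two consequences.
\begin{itemize}
\item[(A)] A point $a$ with constant $\phi(a)=c$ and $n(c)\mid e_a$ is not invariant, since $\nu(a)=e_aw_c<e_a$.
\item[(B)] If $c$ contributes a finite entry $n_i$, then $\sum_{\phi(a)=c}\lfloor e_a/n_i\rfloor=\lfloor d/n_i\rfloor$.
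\end{itemize}

Let $A_i=\lfloor d/n_i\rfloor$, let $B_i$ be the remainder (so $B_i=d$ if $n_i>d$), and put $B=\sum B_i$. We have $\sum(d-A_i)=2d+1$. For three entries this is the relation that Diarra \cite{Diarra} obtained for Garnier systems by a different count.

If $d=1$, there are three entries. Let $d\ge2$. If all critical values of $\phi$ were constant, a M\"obius change of $p$ would make $\phi$ independent of $y$, contrary to primitivity. So (B) and the Riemann--Hurwitz formula give $\sum(d-A_i-B_i)\le2d-3$, that is, $B\ge4$. Since $d-A_i\ge(d+B_i)/2$ and $W>2$, there are exactly three entries, and
\[
A_1+A_2+A_3=d-1.
\]
If $n_1\ge3$, then $d-1\le d-B/3$, which is impossible. So $n_1=2$, and $n_2\ge3$ because $W>2$.

Let $n_2\ge4$. Then $n_3>4$, and
\[
d-1\le\frac{d-B_1}2+\frac{d-B_2}4+\frac{d-B_3}4=d-\frac{B+B_1}4.
\]
Equality must hold, so $B=4$, $B_1=0$ and $A_3=0$. Either $d=2$, or $d=n_2=4$. In the latter case all multiplicities over two points are even by (B). Then a M\"obius transform of $\phi$ is a square, and $\phi$ is not primitive.

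Let $n_2=3$. Then $n_3\ge7$, and
\[
d=6A_3+6-3B_1-2B_2,\qquad B=6-2B_1-B_2-A_3(n_3-6),
\]
where the last term is zero if $A_3=0$. The condition $B\ge4$ leaves the pairs in the table and the pair $(2,3,7)$, $d=18$.

It remains to show that $\phi$ is not primitive for $d=18$. Here $B=4$. So $\phi$ has ramification $[2^9]$, $[3^6]$, $[7^2,1^4]$ and one further simple branch point. Its monodromy satisfies $\sigma_2\sigma_3\sigma_7\pi=1$ with a transposition $\pi$. The pair $\sigma_2,\sigma_3$ defines a trivalent ribbon graph with six vertices and at most two components. Its faces are the cycles of $\sigma_7\pi$.

If all faces but two of a connected plane trivalent graph are monogons, then the graph is a cycle with attached trees that end in loops. A tree with $j$ loops adds $5j-2$ to the degree of its face. It follows that the face degrees $[7,3,1,1]$ and $[8,7,1,1,1]$ do not occur. The degrees $[5,5,1,1]$ occur only for a cycle of length two with a one-loop tree on each side.

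If $\pi$ splits a cycle of $\sigma_7$, there are seven faces. By Euler's formula the graph has two plane components, with two and four vertices, and each contains one piece of the split cycle. Their types must be $[4,1,1]$ and $[7,3,1,1]$, which is impossible. So $\pi$ joins two cycles, and the graph is connected and plane, of type $[14,1^4]$ or $[7,7,2,1,1]$. The first graph is the tree with four leaves, with a loop at each leaf. In the second we replace the digon and its two adjacent edges by one edge, and must obtain $[5,5,1,1]$. So the digon lies on the cycle of that graph.

Both graphs have a half-turn symmetry that rotates the joined face by half its length. This involution commutes with $\sigma_2$, $\sigma_3$ and exchanges the two points moved by $\pi$. Hence $\phi=\chi(\psi)$, where $\deg\psi=2$ and $\chi$ has constant critical values. So $\phi$ is not primitive.
\end{proof}

\section{Case of a transcendental integrating factor}

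We now complete the proof of Theorem~\ref{T1}. Let \eqref{abel} be integrable by quadratures and have no algebraic integrating factor. By Singer's theorem \cite{Singer} it has an integrating factor whose logarithmic differential is rational over $K(p)$. In other words, its foliation is transversely affine. Such a foliation on a projective manifold is either defined by a closed rational form on a generically finite covering, or is a rational pull-back of a transversely affine Riccati foliation over a curve. This is Theorem~A of Cousin and Pereira \cite{CP}; their assumption on the first Betti number was removed in \cite{LPT}.

In our case the second alternative holds, the map $(\phi,U)$ is dominant, and the Riccati equation has no algebraic integrating factor. By Lemma~\ref{L3}(i) it has exactly one algebraic solution, which is then rational. Moving it to infinity, we obtain a linear equation $d(Eu)+E\vartheta=0$ with transcendental $E$ and without finite algebraic solutions. Thus $H=E(\phi)U+\int^\phi E\vartheta$.

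Suppose first that $\phi$ does not depend on $p$. Then $DU=fU+g$ with $f,g\in K$, and $j=\deg_pU\ge2$. A finite critical value of $U$ is an algebraic solution of $\dot u=fu+g$, unless the critical point is $q$ and is simple. The Riemann--Hurwitz formula gives $2j-2\le1+(j-1)$. So $j=2$ and $U$ has a double pole. In a suitable coordinate $U=p^2+c(y)$, and \eqref{abel} is a Bernoulli equation.

Now let $\phi_p\ne0$. The base curve is then rational, and we may assume that the reduction is primitive. For a linear equation, $\kappa(c)>0$ exactly at the multiple poles of $dE/E$, and $\kappa(c)+1$ is the order of the pole. So the finite entries of the signature come from points with $\kappa=0$. At such a point $E$ has a rational exponent with denominator $n(c)$. If $d\ge3$, then by Theorem~\ref{T2} two of the three entries are finite. The third point also has $\kappa=0$, and its exponent is rational by the residue theorem. Then $E$ would be algebraic. Hence $d\le2$.

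Multiplying $u$ by a rational function and adding another one, we remove the singularities of $E$ and $\vartheta$ at the points with $n(c)=1$. If $d=1$, the three entries belong to three, two or one points, which gives the first three rows of the table. If $d=2$, we put the point with $n=2$ at infinity and get the functions $E$ of the last two rows. By (B), $\phi$ has a double pole, and its other critical value is not constant. An equivalence transformation brings $\phi$ to the stated form.

We check that $H_p\,dp$ is simple. The function $H$ is locally meromorphic outside~$T$. The points of $T$ are invariant because $n(c)\nmid e_a$ there, so $q\notin T$. By Lemma~\ref{L1}, $q$ is a simple zero and any other zero $a\notin T$ is invariant. By (A), $\phi(a)$ is not constant. As $H$ is finite at $a$, so is $U$. The curve $p=a(y)$ is then mapped to a finite algebraic solution of the linear equation, a contradiction. So we are in case~4, and the list is complete.

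Conversely, take a family from the list. There is $R\in K(p)$ that satisfies \eqref{closed}. In cases 1 and 4, and in case 2 with $G=1$, it is $-H_y/H_p$. In the other cases $\Omega_y\,dp$ has zero periods on the cyclic covering, so it has a primitive of the form $-R\Omega$. The first integral $H=\int\Omega\,(dp-R\,dy)$ is Liouvillian.

By Lemma~\ref{L1}, $D$ has at most a simple pole at $q$, and any other pole is a zero of $\Omega\,dp$ of positive integer order. In cases 1 and 2, $H$ is constant along such a zero, and so $D$ is regular there. In case~3 and in the last three rows of case~4 there are no such zeros. In the first two rows such a zero would give a point $c\in P$ with $n(c)=1$. Then $W\le2$, contrary to Lemma~\ref{L3}(ii),~(iii). Finally, if $D$ has no pole at $q$, then its flow consists of M\"obius maps and makes the family independent of $y$. Otherwise we have an Abel equation. Theorem~\ref{T1} is proved.

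\begin{remark}
The forms $\lambda(p-q)\prod_{i=1}^5(p-t_i)^{-3/5}dp$ are holomorphic on $X$ and have $\Sigma_3=1$. Their period map goes from a four-dimensional space to $\C^3$ and has one-dimensional fibres, so it is open. Since $\Q(\zeta)$ is dense in $\C$, a dense set of these forms satisfies 3(b).
\end{remark}

\section{New integrable classes}

The following lemma separates our equations from AIA. If the Schwarzian derivative $\{H,p\}\,dp^2$ has the leading term $\frac12(1-\theta^2)\tau^{-2}d\tau^2$ at a point, we call $\theta$ the exponent of $H$ there.

\begin{lemma}\label{L4}
Let \eqref{four} have algebraic coefficients and no algebraic integrating factor. Suppose that it has a first integral with $\{H,p\}\in K(p)$, and that the squares of its exponents at $0,1,y,\infty$ are distinct and different from $1$. Then the exponents of $H$ are, up to sign and order, invariants of the equation. There is an absolute constant $N_0$ such that, if the equation is equivalent to a member of {\rm AIA}, then $y$ and $q$ are rational functions of one parameter, of degree at most $N_0$.
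\end{lemma}

\begin{proof}
If $g(H)$ is another first integral with Schwarzian in $K(p)$, the difference of the Schwarzians is $\{g,H\}H_p^2$. It vanishes, since otherwise its square root would be an algebraic integrating factor. So $\{H,p\}$ is unique. It has more than two poles, so the equation is not a Bernoulli equation. Hence its invariants are not constant, and equivalences with other equations over $K$ are algebraic. This gives the first claim.

Pass to an equivalent member of AIA with independent variable $x$. Its coefficients are polynomials in $x$ of degree at most three \cite{CR03}. By uniqueness the Schwarzian is rational in $x$. Its poles corresponding to $0,1,y,\infty$ are distinguished by their exponents, so they are rational solutions.

The first-kind form $v'=g_3v^3+\dots+g_0$ of this equation has rational coefficients of bounded degree. A rational solution has no pole where all $g_i$ are finite and $g_3\ne0$. At the remaining points, whose number is bounded, the order of a pole is bounded, because otherwise $g_3v^3$ would dominate all other terms. Thus the four solutions have bounded degree. The functions $y$ and $q$ are cross-ratios of these solutions and $v=\infty$.
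\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) We first construct $\phi$. Start with a covering of the sphere by the sphere with one of the following ramification types:
\[
\begin{array}{l|llllll}
d & 2 & 3 & 4 & 6 & 10 & 12\\ \hline
n_1 & [2] & [2,1] & [2^2] & [2^3] & [2^5] & [2^6]\\
n_2 & [1^2] & [3] & [3,1] & [3^2] & [3^3,1] & [3^4]\\
n_3 & [2] & [2,1] & [3,1] & [4,1^2] & [8,1^2] & [9,1^3]
\end{array}
\]
For $d=3,4,6,12$ these are the modular coverings $X_0(j)\to X(1)$ with $j=2,3,4,9$. For $d=10$ the covering is given by the three-pointed star with loops at two of its ends. Use a transposition $\pi$ to split a piece of length 1 off the long cycle in the last row; for $(2,3,7)$ and $d=12$ split off a piece of length 2. By the Riemann existence theorem we obtain $\phi\in K(p)$ with a fourth, non-constant branch point.

The length of the piece is coprime to the length of the long cycle. So the conjugates of $\pi$ connect all points of that cycle, and there are more than $d/2$ of them. Hence the monodromy group is primitive, and so is $\phi$. Over the singular points there are exactly four points $t_1,\dots,t_4$ with $n(c)\nmid e_a$. We number them so that $t_1$ and $t_2$ are simple and have the same image.

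Pull back the system for $(w,w')$ by $\phi$. After a twist by a square root of an element of $K(p)$ we get a flat connection in $(y,p)$ whose local monodromy is trivial except at the $t_j$. It extends to a bundle $V$ on $\mathbb P^1_K$ with logarithmic poles at the $t_j$ only \cite{Deligne}. Let $\theta_j$ be the differences of the eigenvalues of the residues. Elementary transformations along eigenlines add any positive integers to the $\theta_j$, and each of them changes $\deg V$ by one. Choose them so that $\deg V$ is odd, $|\theta_1\pm\theta_2|>1$, and the $\theta_j^2$ are distinct and different from 1. The vectors $\theta$ so obtained are Zariski dense in $\C^4$.

We have $V=\mathcal O(a)\oplus\mathcal O(b)$ with $a-b$ odd and positive. Write the subbundle $L=\mathcal O(a)$ as $w'=Uw$. It is not invariant in the direction of $p$, because \eqref{ric} has no algebraic solution. So the map $L\to(V/L)\otimes\Omega^1_{\mathbb P^1}(t_1+\dots+t_4)$ induced by the connection is non-zero. It has $b-a+2$ zeros, hence exactly one, which we call $q$. The function
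\[
H=\frac{w_1'(\phi)-Uw_1(\phi)}{w_2'(\phi)-Uw_2(\phi)},
\]
where $w_1,w_2$ are independent solutions, has Schwarzian in $K(p)$, with poles only at $q$ and the $t_j$. Its exponent at $t_j$ is $\theta_j$, or $\theta_j\pm1$ if $q=t_j$.

If $U$ were infinite or algebraic over $\C(\phi)$, then by L\"uroth's theorem and primitivity $H$ would be a function of $\phi$ alone, with $U\in\C(\phi)\cup\{\infty\}$. Its exponents at $t_1$ and $t_2$ would agree up to sign, which we have excluded. So $(\phi,U)$ has a non-zero Jacobian.

The form $dU+(U^2-Q(\phi))\,d\phi$ is proportional to the covariant differential of a local generator of $L$, taken modulo $L$. This is $f\,d\tau/\tau+g\,dy$ near $t_j$ and $f\,d\tau+g\,dy$ elsewhere, where $f$, $g$ are regular and $f$ has only the simple zero $q$. Hence its kernel $D$ has at most a simple pole at $q$, and no pole if $q=t_j$. If $D$ had no pole, \eqref{chain} would hold with $2d$ in place of $2d+1$, which is absurd. So we have an Abel equation with a primitive reduction of degree $d$, and $q\ne t_j$. By Lemma~\ref{L3}(i) it has no algebraic integrating factor.

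The $t_j$ are solutions. Their cross-ratio is not constant, since a vector field with one simple pole has only three zeros. Normalizing them to $0,1,y,\infty$ gives \eqref{four}. The relation $H_y=-RH_p$ is then the deformation equation in the linear problem of Fuchs \cite{Fuchs,Conte}. Therefore $q$ solves the sixth Painlev\'e equation with exponents~$\theta$.

Consider the set of $\theta\in\C^4$ for which this Painlev\'e equation has a solution with a rational parametrization of degree at most $N_0$. It is constructible. By the classification of Lisovyy and Tykhyy \cite{LT}, there is no algebraic solution if $1,\theta_1,\dots,\theta_4$ are linearly independent over $\Q$. So the set is not Zariski dense, and infinitely many of our vectors $\theta$ lie outside it. Lemma~\ref{L4} now gives (i).

(ii) Formula \eqref{jacobi} says that $E(p)(p-q)(p-y)^{-n-1}dp$ has no residue at $p=y$. By Hermite reduction this form equals $\big((EF)_p+c(y)E\big)dp$ with rational $F$ and~$c$. If $c=0$, then $F$ would vanish at $0$ and $1$, have order $n-1$ at infinity, and have a single pole, of order $n$. This is impossible. Dividing by $c$, we obtain a family from the first row of case~4. By Lemma~\ref{L1} its equation has the solutions $0,1,y,\infty$, so it is \eqref{four}. By Lemma~\ref{L3}(ii) it has no algebraic integrating factor. The exponents of $H$ are $\alpha+1$, $\beta+1$, $-n$, $n-1-\alpha-\beta$, so Lemma~\ref{L4} applies for $n\ge2$ and the equations are inequivalent.

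The function $E^{(n)}$ is $z^{\alpha-n}(z-1)^{\beta-n}$ times a polynomial of degree $n$ that does not vanish at $0$ or $1$. It has no common zero with $E^{(n-1)}$ outside $0,1$, because $E^{(n-1)}$ satisfies a second-order linear equation that is regular there. Hence $q$ has degree at least $n$ in $y$, and for $n>N_0$ the equation is not equivalent to a member of AIA.
\end{proof}

\section{Conclusion}

For algebraic coefficients, Theorem~\ref{T1} lists all Abel equations that are integrable by quadratures. The equations found from two-dimensional symmetry algebras are its simplest members. The cases of the list may overlap, and most families are given by equations for their parameters rather than by closed formulas.

Theorems~\ref{T2} and~\ref{T3} determine the degrees of primitive reductions to Riccati equations without algebraic integrating factor. They do not cover every first integral with a rational Schwarzian. By \cite{LPT}, such an integral may also come from a Shimura quotient of a polydisc, and we have not classified the Abel equations that arise in this way.

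\begin{thebibliography}{99}
\small\itemsep=0pt

\bibitem{Boyko} Boyko V.M., Symmetry, equivalence and integrable classes of Abel equations, arXiv preprint, 2004.

\bibitem{C04} Cheb-Terrab E.S., A connection between Abel and ${}_pF_q$ hypergeometric differential equations, arXiv:math-ph/0402040.

\bibitem{CR00} Cheb-Terrab E.S., Roche A.D., Abel ODEs: equivalence and integrable classes, {\it Comput. Phys. Comm.} {\bf 130} (2000), 204--231.

\bibitem{CR03} Cheb-Terrab E.S., Roche A.D., An Abel ordinary differential equation class generalizing known integrable classes, {\it European J. Appl. Math.} {\bf 14} (2003), 217--229.

\bibitem{CGPT} Chen D., Gendron Q., Prado M., Tahar G., Isoresidual curves, arXiv:2412.16810.

\bibitem{CC} Ch\`eze G., Combot T., Symbolic computations of first integrals for polynomial vector fields, arXiv:1710.08225.

\bibitem{CW} Cohen P., Wolfart J., Algebraic Appell--Lauricella functions, {\it Analysis} {\bf 12} (1992), 359--376.

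\bibitem{Conte} Conte R., On the Lax pairs of the sixth Painlev\'e equation, arXiv:nlin/0701049.

\bibitem{CLP} Cousin G., Lins Neto A., Pereira J.V., Toward effective Liouvillian integration, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 55} (2022).

\bibitem{CP} Cousin G., Pereira J.V., Transversely affine foliations on projective manifolds, {\it Math. Res. Lett.} {\bf 21} (2014), 985--1014.

\bibitem{Deligne} Deligne P., \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{Hodge} Deligne P., Th\'eorie de Hodge II, III, {\it Publ. Math. IH\'ES} {\bf 40} (1971), 5--57; {\bf 44} (1974), 5--77.

\bibitem{DM} Deligne P., Mostow G.D., Monodromy of hypergeometric functions and non-lattice integral monodromy, {\it Publ. Math. IH\'ES} {\bf 63} (1986), 5--89.

\bibitem{Diarra} Diarra K., Construction et classification de certaines solutions alg\'ebriques des syst\`emes de Garnier, arXiv:1201.1499.

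\bibitem{DL} Diarra K., Loray F., Classification of algebraic solutions of irregular Garnier systems, arXiv:1808.09190.

\bibitem{Doran} Doran C.F., Algebraic and geometric isomonodromic deformations, {\it J. Differential Geom.} {\bf 59} (2001), 33--85.

\bibitem{Fuchs} Fuchs R., \"Uber lineare homogene Differentialgleichungen zweiter Ordnung mit drei im Endlichen gelegenen wesentlich singul\"aren Stellen, {\it Math. Ann.} {\bf 63} (1907), 301--321.

\bibitem{Kamke} Kamke E., Differentialgleichungen: L\"osungsmethoden und L\"osungen, Leipzig, 1959.

\bibitem{Kitaev} Kitaev A.V., Grothendieck's dessins d'enfants, their deformations, and algebraic solutions of the sixth Painlev\'e and Gauss hypergeometric equations, {\it Algebra i Analiz} {\bf 17} (2005).

\bibitem{Korkin} Korkin A.N., Studies on integrating factors of differential equations of first order, {\it Mat. Sb.} {\bf 24} (1904).

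\bibitem{LT} Lisovyy O., Tykhyy Yu., Algebraic solutions of the sixth Painlev\'e equation, {\it J. Geom. Phys.} {\bf 85} (2014), 124--163.

\bibitem{LPT} Loray F., Pereira J.V., Touzet F., Representations of quasi-projective groups, flat connections and transversely projective foliations, {\it J. \'Ec. polytech. Math.} {\bf 3} (2016), 263--308.

\bibitem{Mazzocco} Mazzocco M., Rational solutions of the Painlev\'e VI equation, {\it J. Phys. A} {\bf 34} (2001), 2281--2294.

\bibitem{OF} Opanasenko S., Ferapontov E.V., Linearisable Abel equations and the Gurevich--Pitaevskii problem, arXiv:2202.07512.

\bibitem{Painleve} Painlev\'e P., Le\c{c}ons sur la th\'eorie analytique des \'equations diff\'erentielles, Hermann, Paris, 1897.

\bibitem{Poincare} The Poincar\'e problem for rational first integrals, arXiv:2612.32200.

\bibitem{PZ} Polyanin A.D., Zaitsev V.F., Handbook of exact solutions for ordinary differential equations, CRC Press, 1995.

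\bibitem{PS} van der Put M., Singer M.F., Galois theory of linear differential equations, Springer, 2003.

\bibitem{Singer} Singer M.F., Liouvillian first integrals of differential equations, {\it Trans. Amer. Math. Soc.} {\bf 333} (1992), 673--688.

\end{thebibliography}

\end{document}
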